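# A short proof of the clique lower bound for pushdown model checking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balasubramanian, Chistikov and Majumdar reduced $3k$-Clique to deciding whether a deterministic one-counter automaton and $k-1$ DFAs accept a common word. Most of their proof builds and verifies a base-$N$ odometer distributed over the automata. We prove their theorem at full strength with no odometer. Each automaton has three transition rules, and the proof takes about a page. We also give a short proof of their second lower bound, for fixed alphabets, and close its gap of $n^3$ to the combinatorial upper bound.

## 1. The theorem and previous work

Fix $k\ge1$. In the problem **PDA ∩ NFA$^{k-1}$ non-emptiness**, the input is a pushdown automaton (PDA) with a fixed stack alphabet and $k-1$ nondeterministic finite automata (NFAs). They share an input alphabet $\Sigma$ and have at most $n$ states each. The question is whether they accept a common word. The product construction solves this in time $O(n^{2k}|\Sigma|+n^{3k})$.

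Let $\omega\ge2$ be the matrix multiplication exponent. The *$3k$-Clique hypothesis* says that for no $\delta>0$ can $3k$-cliques in $N$-vertex graphs be detected in time $O(N^{\omega k-\delta})$. The *combinatorial $3k$-Clique hypothesis* says that for no $\delta>0$ does a combinatorial algorithm detect them in time $O(N^{3k-\delta})$. As usual, "combinatorial" informally excludes fast matrix multiplication.

The main theorem of Balasubramanian, Chistikov and Majumdar is the following.

**Theorem 1** ([1, Theorem 2]). *Let $k\ge1$ and $\varepsilon>0$.*

1. *Under the $3k$-Clique hypothesis, no algorithm solves PDA ∩ NFA$^{k-1}$ non-emptiness in time $O\big((n^{(\omega-1)k}|\Sigma|+n^{\omega k})^{1-\varepsilon}\big)$.*
2. *Under the combinatorial $3k$-Clique hypothesis, no combinatorial algorithm solves it in time $O\big((n^{2k}|\Sigma|+n^{3k})^{1-\varepsilon}\big)$.*

*Both statements hold even if the PDA is a deterministic one-counter automaton (DOCA), all the NFAs are deterministic (DFAs), and $|\Sigma|\le n^k$.*

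The restriction on $|\Sigma|$ is implicit in the proof in [1]. We state it so that the bound cannot come merely from an alphabet too large to read.

The content of the theorem is an unconditional reduction. The general clique hypothesis has recently been reported refuted (see the discussion in [2]), and the conditional statement is vacuous for any $k$ at which its hypothesis fails. We make no use of this, and prove the reduction for every $k$.

### The previous proof

To my knowledge, the proof in [1, Section 3] is the only earlier one for general $k$. Following Nešetřil and Poljak [5], it views a $3k$-clique as a triangle of $k$-cliques. Each of the $k$ machines holds one vertex of the current $k$-clique. Letters naming $k$-cliques let the machines hop three times, and the counter checks that they return to the clique where they began.

The difficulty is loading and unloading the counter, because it must reach about $N^k$ while each machine has only $O(N)$ states. In [1], a tuple $(v_0,\dots,v_{k-1})$ is stored as $\sum_i v_iN^i$. This uses:

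- $k$ successive copies of a distributed odometer, with letters for carrying and for freezing digits;
- two inductions with case analyses, for the soundness and completeness of the odometer;
- a test that the stored tuple is a clique;
- a reversed odometer for unloading.

The proof runs through nine lemmas and propositions, and each machine has $(2k+7)N$ states besides a sink.

For $k=1$, the underlying encoding of triangles is well known; compare Potechin and Shallit [6], and see Hansen, Kjelstrøm and Pavlogiannis [4] for one-counter systems. Two recent papers prove related but different statements. Chistikov and Rino [3] reduce $(k+1)$-Clique to the intersection of $k$ finite automata without a stack. Balasubramanian and Majumdar [2] prove an unconditional lower bound with exponent $2k$ for the present problem on multitape Turing machines.

### What is new

**A simpler proof of Theorem 1 (Section 2).** We keep the hops of [1] and remove all four components listed above. The counter stores the *position of a clique in a list of all $k$-cliques*. The alphabet already has room for one letter per clique, so each step along the list gets its own letter. The machines then have no successor to compute: each checks one coordinate of the step named by the letter. Naming transitions by letters is a standard device, and our observation is that it makes the odometer unnecessary. Each machine has $4N+1$ states, whatever the value of $k$.

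**A shorter and stronger fixed-alphabet reduction (Section 3).** Over a fixed alphabet, [1, Theorem 15] encodes $3(k-1)$-Clique in $k$ machines with $O(N\log N)$ states. We encode $3k$-Clique with the same resources, for every $k\ge2$. This section is not needed for Theorem 1.

Neither proof relies on an outside result.

### Conventions

Graphs are undirected and have no loops. Algorithms run on a word RAM, with random access to adjacency matrices and transition tables. The table of an NFA has one bit for each triple (state, letter, state).

As in [1], a PDA starts with an empty stack and accepts in a final state with an empty stack. In particular, the counter of a DOCA starts at $0$, stays nonnegative, and must end at $0$. Our machines read one letter on every transition. All unspecified or impossible moves lead to a rejecting sink, so our deterministic machines are complete.

## 2. Proof of Theorem 1

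**Proposition 2.** *Fix $k\ge1$. From a graph $G=(V,E)$ with $N$ vertices, one can construct in time $O(N^{k+1})$ a DOCA and $k-1$ DFAs that accept a common word if and only if $G$ has a $3k$-clique. They have $4N+1$ states each and use at most $3N^k$ letters.*

*Proof.* List the $k$-cliques of $G$ without repetition as $C_1,\dots,C_t$, by trying all $k$-sets. Then $t\le N^k$. If $t=0$, output machines with no final states. Write $C_j[i]$ for the $i$-th smallest vertex of $C_j$.

Call two $k$-cliques *joined* if every vertex of one is adjacent to every vertex of the other. Joined cliques are disjoint, since there are no loops. So $G$ has a $3k$-clique if and only if it has three pairwise joined $k$-cliques.

**Construction.** For $i=1,\dots,k$, the machine $M_i$ has states $V\times\{0,1,2,3\}$ and a sink. Its initial state is $(C_1[i],0)$ and its only final state is $(C_1[i],3)$. The letters and transitions are:

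| Letter | Transition of $M_i$ |
|---|---|
| $\mathsf{up}_j$, for $1\le j<t$ | $(C_j[i],0)\to(C_{j+1}[i],0)$ |
| $\mathsf{hop}_j$, for $1\le j\le t$ | $(v,p)\to(C_j[i],p+1)$, if $p<3$ and $v$ is adjacent to all of $C_j$ |
| $\mathsf{down}_j$, for $1<j\le t$ | $(C_j[i],3)\to(C_{j-1}[i],3)$ |

The machine $M_1$ also has the counter. It adds $1$ on each $\mathsf{up}$ letter and subtracts $1$ on each $\mathsf{down}$ letter.

All the machines are deterministic. Their tables have $O(N^{k+1})$ entries, each computed with at most $k$ adjacency queries.

**Correctness.** Write $\langle a,p\rangle$ for the joint state in which every $M_i$ is in state $(C_a[i],p)$. The machines start in $\langle1,0\rangle$ and must end in $\langle1,3\rangle$.

If $C_a[i]=C_j[i]$ for all $i$, then $a=j$. Also, $C_a[i]$ is adjacent to all of $C_b$ for every $i$ exactly when $C_a$ and $C_b$ are joined. Hence the moves from these joint states that send no machine to its sink are exactly:

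- $\mathsf{up}_a$, from $\langle a,0\rangle$ to $\langle a+1,0\rangle$, when $a<t$;
- $\mathsf{hop}_b$, from $\langle a,p\rangle$ to $\langle b,p+1\rangle$, when $p<3$ and $C_a,C_b$ are joined;
- $\mathsf{down}_a$, from $\langle a,3\rangle$ to $\langle a-1,3\rangle$, when $a>1$ and the counter is positive.

On a word accepted by all the machines, the run therefore has the form

$$
\langle1,0\rangle\xrightarrow{\;a-1\text{ ups}\;}\langle a,0\rangle
\xrightarrow{\mathsf{hop}_b}\langle b,1\rangle
\xrightarrow{\mathsf{hop}_c}\langle c,2\rangle
\xrightarrow{\mathsf{hop}_d}\langle d,3\rangle
\xrightarrow{\;d-1\text{ downs}\;}\langle1,3\rangle .
$$

The counter ends at $a-d$, so $d=a$. Thus $C_a,C_b,C_c$ are pairwise joined.

Conversely, if $C_a,C_b,C_c$ are pairwise joined, the displayed run with $d=a$ is valid. Its counter rises to $a-1$ and falls back to $0$, so all the machines accept. ∎

*Proof of Theorem 1.* Put $\tau=\omega$ for part 1 and $\tau=3$ for part 2. We may assume $\varepsilon<1$. Suppose an algorithm runs in time
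$$O\big((n^{(\tau-1)k}|\Sigma|+n^{\tau k})^{1-\varepsilon}\big).$$
The instances of Proposition 2 have $n=4N+1$ and $|\Sigma|\le3N^k\le n^k$. So we can decide $3k$-Clique in time
$$O\big(N^{k+1}+N^{\tau k(1-\varepsilon)}\big).$$

We have $k+1<\tau k$ unless $k=1$ and $\tau=2$. In that case we avoid the first term by not writing the table. Since $C_j$ is just the $j$-th vertex, each entry can be computed in constant time when the algorithm reads it.

In every case the total time is $O(N^{\tau k-\delta})$ for some $\delta>0$. The reduction is combinatorial, so this contradicts the respective hypothesis. ∎

## 3. Fixed alphabets

**Theorem 3.** *Fix $k\ge2$. From a graph $G$ with $N$ vertices, one can construct in time $O(N^2\log^2N)$ a deterministic PDA and $k-1$ NFAs that accept a common word if and only if $G$ has a $3k$-clique. They have $O(N\log N)$ states each, and the input and stack alphabets are binary.*

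The construction in [1] uses the control state of one machine as a scratch register, so it handles only $k-1$ vertices at a time. We avoid the scratch register by treating a piece of a computation as a relation between its entry tuple and its exit tuple. This view is also used in [2], where relations are intersected with the help of Behrend's construction. Here we only need to permute coordinates, which the stack can do directly.

### Programs

Add isolated vertices so that $V=\{0,1\}^\ell$, at most doubling $N$. Write $\sim$ for adjacency.

A *program* is a finite sequence of instructions acting on a stack and on $k$ registers, each holding a vertex. Below, $x$ and $y$ name individual bits among the $k\ell$ register bits. Each instruction chooses a pair $(a,b)\in\{0,1\}^2$ nondeterministically and then acts as follows. A failed requirement aborts the execution.

| Instruction | Action |
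|---|---|
| $\mathsf{guess}\ x$ | set $x:=a$ |
| $\mathsf{eq}\ x\ y$ | require $x=a$ and $y=a$ |
| $\mathsf{open}\ x$ | require $x=a$; set $x:=b$; push $(a,b)$ |
| $\mathsf{close}\ x$ | require $x=a$; set $x:=b$; pop the top symbol, which must be $(a,b)$ |
| $\mathsf{step}$ | replace the vertex in register 2 by any of its neighbours |

A program of length $L$ translates into $k$ machines with $O(LN)$ states each. The input word is the sequence of chosen pairs. Once the pair is given, each instruction splits into independent actions on single registers and on the stack. So let $M_i$ store the position in the program and register $i$, and perform the actions on that register. Let $M_1$ also operate the stack. Registers start at $0^\ell$, and a state is final when its position is the end of the program.

These machines accept a common word exactly when the program, started with zero registers and an empty stack, has a complete execution that ends with an empty stack. The only nondeterministic transitions are those of $M_2$ for $\mathsf{step}$, so the PDA $M_1$ is deterministic.

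To make both alphabets binary, read each pair as two bits, in the order $b,a$ for $\mathsf{close}$ and $a,b$ otherwise. For $\mathsf{open}$ and $\mathsf{close}$, push or pop each bit as it is read. This multiplies the number of states by a constant.

### Relations

A program *realizes* $R\subseteq V^k\times V^k$ if, started with registers $u$ and any stack $\gamma$, its possible outcomes are exactly the pairs $(v,\gamma)$ with $(u,v)\in R$. We regard $(u,v)$ as a tuple $z$ with $k$ *entry* coordinates and $k$ *exit* coordinates.

Concatenating programs realizes the composition of their relations. Guessing every bit realizes $V^k\times V^k$.

**Lemma 4.** *Suppose $P$ realizes $R$. Each of the following relations is realized by adding $O(\ell)$ instructions to $P$:*

1. *$R$ with its $2k$ coordinates permuted in any given way;*
2. *$\{z\in R:z_p=z_q\}$ and $\{z\in R:z_p\sim z_q\}$, for any coordinates $p\ne q$.*

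*Proof.* (1) Consider the program
$$\mathsf{open}\ x;\quad P;\quad\mathsf{close}\ y.$$
The stack forces its first and last instructions to choose the same pair $(a,b)$. In an execution from $u$ to $v$, this pair must be $(u_x,v_y)$. So the program can take $u$ to $v$ if and only if
$$\big(u[x:=v_y],\ v[y:=u_x]\big)\in R.$$
That is, it realizes $R$ with entry bit $x$ and exit bit $y$ exchanged.

Nesting this construction $\ell$ times exchanges a whole entry coordinate with a whole exit coordinate. Three such exchanges swap two coordinates on the same side. Hence every permutation is a product of $O(k)$ such exchanges.

(2) A sequence of $\ell$ instructions $\mathsf{eq}$ gives a program $T_=$ realizing $\{(u,u):u_1=u_2\}$. The program
$$T_=;\quad\mathsf{step};\quad\text{guess every bit of register 1};\quad T_=$$
realizes
$$\big\{\big((r,r,w),(s,s,w)\big):r\sim s,\ w\in V^{k-2}\big\}.$$
Use (1) to exchange its second entry coordinate with its first exit coordinate. This gives a program $T_\sim$ realizing $\{(u,u):u_1\sim u_2\}$.

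Now permute $R$ so that $p$ and $q$ become the first two entry coordinates. Put $T_=$ or $T_\sim$ in front of the resulting program, and permute back. ∎

*Proof of Theorem 3.* Start from $V^k\times V^k$ and impose $z_p\sim z_q$ for all $p<q$. This realizes the relation $K$ of all pairs $(u,v)$ whose $2k$ coordinates form a $2k$-clique.

Compose three copies of $K$, and require each entry coordinate to equal the corresponding exit coordinate. This realizes
$$D=\{(u,u):\text{there are }v,w\text{ with }(u,v),(v,w),(w,u)\in K\}.$$
The relation $D$ is nonempty exactly when $G$ has a $3k$-clique.

The final program guesses every bit and then runs the program for $D$. It has a complete execution if and only if $D\ne\emptyset$, and every complete execution restores the stack. The number of uses of Lemma 4 depends only on $k$, so the program has length $O(\ell)$. The machines therefore have $O(N\log N)$ states. Given the program, each entry of their tables is computed in constant time. ∎

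**Corollary 5.** *Let $k\ge2$, $j\in\{k-1,k\}$ and $\varepsilon>0$. Consider PDA ∩ NFA$^{k-1}$ non-emptiness with binary alphabets and a deterministic PDA.*

1. *Under the $3j$-Clique hypothesis, it has no $O(n^{\omega j-\varepsilon})$-time algorithm.*
2. *Under the combinatorial $3j$-Clique hypothesis, it has no combinatorial $O(n^{3j-\varepsilon})$-time algorithm.*

*Proof.* Given $G$, add $3(k-j)$ new vertices adjacent to all other vertices. The new graph has a $3k$-clique if and only if $G$ has a $3j$-clique. Let $\tau$ be $\omega$ or $3$, as before. By Theorem 3, an algorithm as in the statement decides $3j$-Clique in time $(N^2+N^{\tau j-\varepsilon})\log^{O(1)}N$. This is a contradiction if $\tau j>2$. If $\tau j=2$, compute table entries only when they are read, which removes the $N^2$ term. ∎

The case $j=k-1$ is [1, Theorem 15]. The case $j=k$ is, to my knowledge, new, and its second part matches the $O(n^{3k})$ upper bound.

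## References

[1] A. R. Balasubramanian, D. Chistikov and R. Majumdar. *Pushdown model checking above the cubic bottleneck.* arXiv:2608.24601, 2026. Extended version of a LICS 2025 paper; theorem numbers refer to the arXiv version.

[2] A. R. Balasubramanian and R. Majumdar. *Pushdown reachability requires $N^2$ time on multitape Turing machines.* arXiv:2611.27814, 2026.

[3] D. Chistikov and N. Rino. *Intersecting dense automata.* arXiv:2605.20421, 2026.

[4] J. C. Hansen, A. H. Kjelstrøm and A. Pavlogiannis. *Tight bounds for reachability problems on one-counter and pushdown systems.* Information Processing Letters 171 (2021), 106135.

[5] J. Nešetřil and S. Poljak. *On the complexity of the subgraph problem.* Commentationes Mathematicae Universitatis Carolinae 26 (1985), 415–419.

[6] A. Potechin and J. Shallit. *Lengths of words accepted by nondeterministic finite automata.* Information Processing Letters 162 (2020), 105993.
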